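\documentclass{amsart}
\usepackage[paper=a4paper, margin=2.8cm]{geometry}
\usepackage{amssymb, mathtools, enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
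\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Chow Polynomials and $\gamma$-Vectors of Monotone Path Polytopes]
{Chow Polynomials and $\gamma$-Vectors of\\ Monotone Path Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a $d$-dimensional polytope and $\ell$ a linear functional which is constant on no edge of $P$. Micha\l ek, Monin and Wang realized the $h$-polynomial of the dual monotone path polytope as a Chow polynomial, assuming that the Bia\l ynicki-Birula partition is a stratification, that its strata are irreducible, and that the monotone path polytope is simple. Our first result removes simplicity, by passing to the toric $h$-polynomial, and shows that irreducibility is necessary.

Our second result needs none of the three assumptions. In every dimension, this toric $h$-polynomial satisfies the Charney--Davis inequality and two further inequalities on its $\gamma$-vector. In particular, it is $\gamma$-positive for $d\le 7$. The same inequalities hold for Chow polynomials of Bruhat intervals.
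\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P\subset\R^d$ be a $d$-dimensional convex polytope and let $\ell$ be a linear functional which is constant on no edge of $P$. For a nonempty face $F$, let $\min F$ and $\max F$ be the vertices of $F$ where $\ell$ is smallest and largest, and put $\hat0=\min P$ and $\hat1=\max P$. The \emph{vertex poset} is given by $v\preceq w$ if an $\ell$-increasing edge path leads from $v$ to $w$. We write
\[
\cS_{vw}=\{F \mid \min F=v,\ \max F=w\}.
\]

Let $O^-(v)$ be the union of the relative interiors of the faces with $\max F=v$, and let $F^-(v)$ be its closure. Define $O^+(v)$ and $F^+(v)$ in the same way using $\min F$. We call $P$ \emph{stratified} if each $F^-(v)$ is a union of sets $O^-(u)$. We call $P$ \emph{irreducible} if all $F^\pm(v)$ are faces. The two conditions together form the Stratification Assumption of Micha\l ek, Monin and Wang \cite{MMW}.

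The \emph{monotone path polytope} $\CH(P)$ of Billera and Sturmfels \cite{BS} is the Minkowski integral of the slices of $P$ by the level sets of $\ell$. It has dimension $d-1$. Suppose that $P$ is stratified and irreducible and that $\CH(P)$ is simple. Then the polynomials $\sum_{F\in\cS_{vw}}(x-1)^{\dim F}$ form a kernel on the vertex poset, and its Chow polynomial is the $h$-polynomial of the dual polytope $\CH(P)^*$ \cite[Proposition 4.10, Theorem 4.13]{MMW}. Without simplicity these polynomials need not form a kernel.

Our first result determines the role of each assumption. Let $F_{[v,w]}=F^+(v)\cap F^-(w)$. For faces $F\le G$, let $\f_{FG}$ be the toric $g$-polynomial of the dual of the interval $[F,G]$ in the face lattice.

\begin{theoremA}[Theorems \ref{thm:coherent}, \ref{thm:kernel} and \ref{thm:necessary}]
Let $P$ be stratified.
\begin{enumerate}
\item Every monotone chain of faces of $P$ defines a face of $\CH(P)$.
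\item If $P$ is irreducible, then
\[
\kappa_{vw}=\sum_{F\in\cS_{vw}}(x-1)^{\dim F}\,\f_{F,F_{[v,w]}}
\]
is a kernel. For $v\prec w$ its Chow polynomial is the toric $h$-polynomial of $\CH(F_{[v,w]})^*$.
\item If $P$ is not irreducible, then no admissible weighting of the faces gives a kernel.
\end{enumerate}
\end{theoremA}

Part (1) was proved for irreducible $P$ in \cite[Theorem 3.9]{MMW}. If $\CH(P)$ is simple, all weights in (2) equal $1$, and we recover the theorem quoted above. Admissible weightings are defined in Section \ref{sec:necessary}.

The second subject of the paper is positivity. A palindromic polynomial with center $n/2$ has a unique expansion
\begin{equation}\label{eq:gamma}
h(x)=\sum_{0\le j\le n/2}\gamma_j\,x^j(1+x)^{n-2j},
\end{equation}
and is \emph{$\gamma$-positive} if all $\gamma_j\ge0$. In \cite[Corollary 4.18]{MMW}, $\gamma$-positivity is obtained for polytopes built from simple stratified polytopes by products and lower pyramids. The next theorem applies to every pair $(P,\ell)$.

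\begin{theoremB}[Theorem \ref{thm:main}]
Let $n=d-1\ge 1$, and expand the toric $h$-polynomial $h$ of $\CH(P)^*$ as in \eqref{eq:gamma}.
\begin{enumerate}
\item If $n$ is even, then $\gamma_{n/2}=(-1)^{n/2}h(-1)\ge0$.
\item Among the $\gamma_j$ with $j<n/2$, the last nonzero one is positive.
\item We have $\gamma_0=1$, and $\gamma_1\ge0$ if $n\ge2$.
\end{enumerate}
In particular, $h$ is $\gamma$-positive for $d\le7$.
\end{theoremB}

The natural goal is $\gamma$-positivity in all dimensions, and we do not reach it. The first coefficient left undecided is $\gamma_2$ for $d=8$; see Remark \ref{rem:gap}.

Theorem B follows from a statement about Lefschetz modules annihilated by certain quadrics (Theorem \ref{thm:module}). That statement also applies to Bruhat intervals (Corollary \ref{cor:bruhat}).

\subsection*{Geometric motivations and earlier work}
For a lattice polytope and rational $\ell$, the polytope $\CH(P)$ describes the normalized Chow quotient of a toric variety by $\C^*$ \cite{KSZ}. Its toric $h$-polynomial records the intersection cohomology of this quotient. The weights in Theorem A are the local intersection cohomology groups of the toric Richardson varieties. A related identification, between augmented Eulerian Chow polynomials and toric $h$-polynomials, is due to Faustini, Ferroni and Piazza \cite{FFP}.

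Charney and Davis \cite{CD} conjectured the inequality in Theorem B(1) for flag spheres, and Gal \cite{Gal} conjectured $\gamma$-positivity. The inequality is known for flag $3$-spheres \cite{DO} and for rational simplicial projective fans that are locally convex \cite{LR}. Full $\gamma$-positivity is known for barycentric subdivisions \cite{Karu06}. The normal fan of $\CH(P)$ need not be simplicial or locally convex.

The closest method we know is that of \cite{CBS}. There, $\gamma$-positivity of Lefschetz modules is proved by repeatedly splitting along a nef class of square zero, using the decomposition theorem of Amini, Huh and Larson \cite{AHL}. Such a class need not exist in our setting. The slices of $P$ instead satisfy quadratic relations of the type known from Peterson varieties \cite{HHM}. A sum of these relations is positive definite, and we obtain operators of square zero from its Clifford algebra. The use of Clifford algebras for modules over quadrics is classical \cite{BEH}. Our jump loci are modeled on support varieties \cite{AB} and on generic vanishing \cite{GL}.

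\subsection*{Organization of the paper}
Section \ref{sec:chains} describes the faces of $\CH(P)$ for stratified $P$. Section \ref{sec:kernel} constructs the kernel and completes the proof of Theorem A. Section \ref{sec:lefschetz}, which is independent of the first two, treats Lefschetz modules. Section \ref{sec:gamma} deduces Theorem B and its Coxeter analogue.

\section{Stratifications and monotone chains}\label{sec:chains}

\subsection{Stratified polytopes}
We use the following results of \cite[Section 2]{MMW}. They hold for every stratified $P$, irreducible or not.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every face of $P$ is stratified, and $P$ is stratified for $-\ell$.
\item\label{F2} The vertex poset is graded by $\rho(v)=\dim F^-(v)$. Every face $F$ contains a monotone path of length $\dim F$ from $\min F$ to $\max F$. Any face containing such a path contains $F$.
\item\label{F3} The maximal faces of $F^-(v)$ lie in $\cS_{\hat0v}$ and have dimension $\rho(v)$. The maximal faces of $F^+(v)$ lie in $\cS_{v\hat1}$ and have dimension $d-\rho(v)$.
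\item\label{F4} A monotone path ending at $w$ lies in a face with maximal vertex $w$.
\end{enumerate}
Put $\rho_{vw}=\rho(w)-\rho(v)$. By \ref{F2}, we have $\dim F\le\rho_{vw}$ for $F\in\cS_{vw}$.

\begin{lemma}\label{lem:span}
Let $P$ be stratified, and let $F_1,\dots,F_k$ be faces with $F_i\in\cS_{v_{i-1}v_i}$. Then some face in $\cS_{v_0v_k}$ contains all $F_i$.
\end{lemma}
\begin{proof}
Concatenate paths in the $F_i$ chosen as in \ref{F2}. Applying \ref{F4} to $\ell$ and to $-\ell$ gives two faces containing this path. Their intersection lies in $\cS_{v_0v_k}$, and it contains each $F_i$ by \ref{F2}.
\end{proof}

\subsection{Faces of the monotone path polytope}
A \emph{monotone chain} is a sequence $(F_1,\dots,F_k)$ with $F_i\in\cS_{v_{i-1}v_i}$ and $\hat0=v_0\prec\dots\prec v_k=\hat1$. Its \emph{breaks} are $v_1,\dots,v_{k-1}$.

We recall the description in \cite{BS}. A linear functional $\mu$ \emph{defines} the monotone chain whose union consists of the points that maximize $\mu$ on their slice. The breaks lie over the corners of the upper boundary of $(\ell,\mu)(P)\subset\R^2$. Chains arising in this way are called \emph{coherent}. Ordered by inclusion of their unions, they form the poset of nonempty faces of $\CH(P)$. The face of $(F_1,\dots,F_k)$ is normally equivalent to $\sum_i\CH(F_i)$. If $\mu$ defines this chain and $\epsilon>0$ is small, then $\mu+\epsilon\mu'$ defines the concatenation of the chains that $\mu'$ defines in the $F_i$.

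\begin{theorem}\label{thm:coherent}
If $P$ is stratified, then every monotone chain $(F_1,\dots,F_k)$ is coherent. The corresponding face of $\CH(P)$ has dimension $\sum_i(\dim F_i-1)$.
\end{theorem}
\begin{proof}
A chain with $k=1$ is defined by any functional whose maximum on $P$ is attained exactly on $F_1$. This settles $d=1$, and we proceed by induction on $d$.

First consider a monotone path $u_0\to\dots\to u_d$ of length $d$. By \ref{F4}, the vertices $u_0,\dots,u_i$ lie in a face that misses $u_{i+1}$. Hence the $u_i$ are affinely independent, and $u_0,\dots,u_{d-1}$ lie in a facet $E$ with $\max E=u_{d-1}$. A functional maximized exactly on $E$ defines a chain starting with $E$. Since $\rho(u_{d-1})=d-1$, the rest of this chain is the last edge of the path. Perturbing the functional and using induction for $E$, we see that the path is coherent.

The slopes
\[
s_i(\mu)=\frac{\mu(u_i-u_{i-1})}{\ell(u_i-u_{i-1})},\qquad 1\le i\le d,
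\]
are coordinates on the space of functionals. Let $\sigma$ be the closed cone of those $\mu$ whose chain contains the path. It is full-dimensional, and by concavity it lies in the closure of $U=\{s_1>\dots>s_d\}$. If $\mu\in\sigma\cap U$, then its chain breaks at $u_1,\dots,u_{d-1}$. Each member of the chain then has dimension at most $1$, so the chain is the path itself and $\mu$ is interior to $\sigma$. Thus $\sigma\cap U$ is nonempty, open and closed in $U$. We conclude that $\sigma=\overline U$.

Now let $k\ge2$ and $v=\max F_1$. Choose a maximal face $G$ of $F^-(v)$ containing $F_1$. By Lemma \ref{lem:span}, there is a maximal face $G'$ of $F^+(v)$ containing $F_2,\dots,F_k$. By \ref{F2} and \ref{F3}, paths in $G$ and $G'$ concatenate to a path of length $d$. In particular, $G-v$ and $G'-v$ span complementary subspaces.

Take $\mu$ with slope $1$ on the edges before $v$ and slope $0$ on the edges after $v$. Then $\mu\in\sigma$, and $v$ is the only break of its chain. The two members of this chain contain $G$ and $G'$ by \ref{F2}, and equal them by maximality. Hence $(G,G')$ is coherent, and its face is the product $\CH(G)\times\CH(G')$. A perturbation $\mu'$ can be prescribed independently on $G-v$ and $G'-v$. We finish by applying induction to $(F_1)$ in $G$ and to $(F_2,\dots,F_k)$ in $G'$.
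\end{proof}

\section{Kernels and Chow polynomials}\label{sec:kernel}

\subsection{Kazhdan--Lusztig--Stanley theory}
We follow \cite{Stanley,FMV}. Consider the incidence algebra of a graded poset over $\Z[x]$. For an element $a$ with $\deg a_{vw}\le\rho_{vw}$, put $a^\rev_{vw}=x^{\rho_{vw}}a_{vw}(x^{-1})$. A \emph{kernel} is such an element $\kappa$ with $\kappa_{vv}=1$ and $\kappa^{\rev}=\kappa^{-1}$. Its right and left \emph{KLS functions} are the unique $f$ and $g$ with diagonal entries $1$, other entries of degree less than $\rho_{vw}/2$, and
\[
f^\rev=\kappa f,\qquad g^\rev=g\kappa.
\]
Its \emph{Chow polynomials} are
\begin{equation}\label{eq:chow}
\HH_{vw}=\sum_{v=v_0\prec\dots\prec v_k=w}\ \prod_{i=1}^k\frac{\kappa_{v_{i-1}v_i}}{x-1}.
\end{equation}

On a face lattice, $\f$ is the right KLS function of the kernel $(x-1)^{\dim G-\dim F}$. Thus
\begin{equation}\label{eq:face}
\f^\rev_{FG}=\sum_{F\le E\le G}(x-1)^{\dim E-\dim F}\,\f_{EG}.
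\end{equation}
The polynomial $\f_{FG}$ depends only on the poset $[F,G]$. It is multiplicative under products of posets and equals $1$ on Boolean lattices. For a polytope $R$, the \emph{toric $h$-polynomial} of $R^*$ is
\begin{equation}\label{eq:toric}
h_{R^*}=\sum_{\emptyset\ne F\le R}(x-1)^{\dim F}\,\f_{FR}.
\end{equation}

\subsection{The kernel of an irreducible stratified polytope}
In this subsection $P$ is stratified and irreducible. For $v\preceq w$, the face $F_{[v,w]}$ is the largest member of $\cS_{vw}$. It has dimension $\rho_{vw}$ and is again stratified and irreducible \cite[Section 2.2]{MMW}. The local product structure below also appears in \cite{MMW}.

\begin{lemma}\label{lem:product}
For $u\preceq v\preceq w$, the map $G\mapsto(G\cap F_{[u,v]},\,G\cap F_{[v,w]})$ is an isomorphism of intervals in the face lattice
\[
[v,F_{[u,w]}]\cong[v,F_{[u,v]}]\times[v,F_{[v,w]}].
\]
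\end{lemma}
\begin{proof}
Each edge of $F_{[u,w]}$ at $v$ lies in $F_{[u,v]}$ or in $F_{[v,w]}$. The dimensions of these two faces add up to $\rho_{uw}$. So the tangent cone of $F_{[u,w]}$ at $v$ is the direct sum of their tangent cones.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\Phi$ be the face of $\CH(P)$ given by a chain $(F_1,\dots,F_k)$ with $F_i\in\cS_{v_{i-1}v_i}$. Let $B_{k-1}$ be the Boolean lattice of rank $k-1$. Then
\[
[\Phi,\CH(P)]\cong B_{k-1}\times\prod_{i=1}^k[F_i,F_{[v_{i-1},v_i]}].
\]
\end{lemma}
\begin{proof}
By Theorem \ref{thm:coherent}, the left side consists of all monotone chains whose union contains $\bigcup F_i$. The breaks of such a chain form a subset of $\{v_1,\dots,v_{k-1}\}$, since the chain meets the level set of a break in a single point. Its member between consecutive breaks $v_a$ and $v_b$ is an arbitrary face $G\le F_{[v_a,v_b]}$ containing $F_{a+1},\dots,F_b$.

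Apply Lemma \ref{lem:product} successively at $v_{a+1},\dots,v_{b-1}$. It shows that $G\mapsto(G\cap F_{[v_{i-1},v_i]})_{a<i\le b}$ identifies the poset of these faces with $\prod_{a<i\le b}[F_i,F_{[v_{i-1},v_i]}]$. One chain lies below another exactly when it has all the breaks of the other and each of its $k$ components is contained in the corresponding one.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $P$ be stratified and irreducible. Then
\[
\kappa_{vw}=\sum_{F\in\cS_{vw}}(x-1)^{\dim F}\,\f_{F,F_{[v,w]}}
\]
is a kernel on the vertex poset. Its KLS functions are $f_{vw}=\f_{v,F_{[v,w]}}$ and $g_{vw}=\f_{w,F_{[v,w]}}$. For $v\prec w$, its Chow polynomial $\HH_{vw}$ is the toric $h$-polynomial of $\CH(F_{[v,w]})^*$.
\end{theorem}
\begin{proof}
The degree conditions on $\kappa$, $f$ and $g$ follow from those on $\f$. For $F\in\cS_{uv}$ and $v\preceq w$, Lemma \ref{lem:product} gives $\f_{F,F_{[u,w]}}=\f_{F,F_{[u,v]}}\,f_{vw}$. Sorting the faces in $[u,F_{[u,w]}]$ by their maximal vertex and using \eqref{eq:face}, we get
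\[
(\kappa f)_{uw}=\sum_{u\le F\le F_{[u,w]}}(x-1)^{\dim F}\,\f_{F,F_{[u,w]}}=f^\rev_{uw}.
\]
Hence $\kappa=f^\rev f^{-1}$, and so $\kappa^\rev=\kappa^{-1}$. The same computation for $-\ell$ gives $g\kappa=g^\rev$.

For the last claim we may assume $F_{[v,w]}=P$. By Theorem \ref{thm:coherent} and Lemma \ref{lem:upper}, formula \eqref{eq:toric} becomes
\[
h_{\CH(P)^*}=\sum_{(F_1,\dots,F_k)}\ \prod_{i=1}^k(x-1)^{\dim F_i-1}\,\f_{F_i,F_{[v_{i-1},v_i]}}.
\]
Grouping the monotone chains by their breaks gives \eqref{eq:chow}.
\end{proof}

\begin{example}
Take the double pyramid over a square from \cite[Example 3.24]{MMW}, whose apexes are $\hat0$ and $\hat1$. Here $\CH(P)$ has $11$ vertices, $17$ edges and $8$ facets. The unweighted sum $\sum_\Phi(x-1)^{\dim\Phi}$ is $x^3+5x^2+4x+1$, which is not palindromic. The edge joining the apexes has weight $1+x$, and Theorem \ref{thm:kernel} gives $\HH_{\hat0\hat1}=x^3+5x^2+5x+1$.
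\end{example}

\subsection{Irreducibility is necessary}\label{sec:necessary}
Let $P$ be stratified. For $F\in\cS_{vw}$ put $c(F)=\rho_{vw}-\dim F$. Call polynomials $\omega_F\in\Z[x]$ an \emph{admissible weighting} if $\omega_F=1$ when $c(F)=0$, and if $\omega_F(0)=1$ and $\deg\omega_F<c(F)$ otherwise. The constant weighting $1$ is admissible, and so is the weighting of Theorem \ref{thm:kernel}.

\begin{theorem}\label{thm:necessary}
Let $P$ be stratified. If $\kappa_{vw}=\sum_{F\in\cS_{vw}}(x-1)^{\dim F}\omega_F$ is a kernel for some admissible weighting, then $P$ is irreducible.
\end{theorem}
\begin{proof}
Fix $v\prec w$. By Lemma \ref{lem:span}, the faces $F$ with $\min F=v$ and $\max F\preceq w$ form the union of the intervals $[v,G]$ with $G\in\cS_{vw}$. The set $\cS_{vw}$ is closed under intersection, and $\sum_{v\le F\le G}(-1)^{\dim F}=0$ for each $G\in\cS_{vw}$. Inclusion-exclusion gives $\sum_{v\preceq u\preceq w}\kappa_{vu}(0)=0$. So $\kappa(0)$ is the M\"obius function of the vertex poset.

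If $\kappa$ is a kernel, it follows that $\kappa^\rev_{vw}(0)=1$ for all $v\preceq w$. But $\kappa^\rev_{vw}(0)$ is the number of faces of dimension $\rho_{vw}$ in $\cS_{vw}$. By \ref{F3}, each of $F^-(w)$ and $F^+(v)$ therefore has exactly one maximal face.
\end{proof}

\begin{example}
Let $P$ be a bipyramid over a triangle $\hat0,v,\hat1$, with apexes $a,b$ satisfying $\ell(\hat0)<\ell(a),\ell(b)<\ell(v)$. Then $F^-(v)$ is the union of the triangles $\hat0av$ and $\hat0bv$. This polytope is stratified but not irreducible. By Theorem \ref{thm:coherent}, $\CH(P)$ is a hexagon, so even simplicity of $\CH(P)$ cannot replace irreducibility.
\end{example}

\section{Lefschetz modules and quadrics}\label{sec:lefschetz}

\subsection{Lefschetz modules}
Let $A=\R[\alpha_1,\dots,\alpha_m]$. Call a linear form $L=\sum c_k\alpha_k$ \emph{ample} if all $c_k>0$.

\begin{definition}
A \emph{Lefschetz module} of degree $n$ is a finite-dimensional graded $A$-module $M=\bigoplus_{i=0}^nM^i$ with a nondegenerate symmetric $A$-invariant form $Q$, pairing $M^i$ with $M^{n-i}$. For every ample $L$ and every $i\le n/2$, we require:
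\begin{enumerate}
\item the map $L^{n-2i}\colon M^i\to M^{n-i}$ is bijective;
\item the form $(-1)^iQ(y,L^{n-2i}y')$ is positive definite on $M^i\cap\ker L^{n-2i+1}$.
\end{enumerate}
We allow $M^0=0$.
\end{definition}

We use two known facts. The first is the descent lemma \cite{CKS,Cattani,AHL}. The second is part of the decomposition theorem \cite[Corollary 1.11 and Section 4.3]{AHL}.

\begin{theorem}\label{thm:AHL}
Let $M$ be a Lefschetz module of degree $n$, and let $\alpha$ be one of the $\alpha_k$.
\begin{enumerate}
\item With the form $Q(y,\alpha y')$, the quotient $M/\ker\alpha$ is a Lefschetz module of degree $n-1$.
\item With the form $Q$, the quotient $\ker\alpha/(\ker\alpha\cap\alpha M)$ is a Lefschetz module of degree $n$.
\end{enumerate}
\end{theorem}

For the rest of the section, fix real linear forms $\beta_1,\dots,\beta_m$ in $\alpha_1,\dots,\alpha_m$ such that
\begin{equation}\label{eq:definite}
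\alpha_1\beta_1+\dots+\alpha_m\beta_m\quad\text{is a positive definite quadratic form.}
\end{equation}
The main result of the section is the following.

\begin{theorem}\label{thm:module}
Let $M$ be a Lefschetz module of degree $n$ with $\alpha_k\beta_kM=0$ for all $k$. Expand its Hilbert series as in \eqref{eq:gamma}.
\begin{enumerate}
\item If $n$ is even, then $\gamma_{n/2}\ge0$.
\item If some $\gamma_j$ with $j<n/2$ is nonzero, then the last such $\gamma_j$ is positive.
\item If $\dim M^0=1$ and $n\ge2$, then $\gamma_1\ge0$.
\end{enumerate}
\end{theorem}

\subsection{Clifford complexes}
Regard the $\alpha_k$ as coordinates on $E=\C^m$, with dual basis $e_1,\dots,e_m$. For a quadratic form $q$ on $E$, let $\Cl(q)$ be the Clifford algebra, with relations $e^2=q(e)$. Suppose that $q$ annihilates a graded $A$-module $M$, and let $S$ be a left $\Cl(q)$-module. The operator
\[
D=\sum_k\alpha_k\otimes e_k\qquad\text{on } M\otimes_\R S
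\]
has degree one, and $D^2=q\otimes1=0$. It does not depend on the choice of dual bases. We write $\cH^i(M,q)$ for its cohomology in degree $i$ when $S=\Cl(q)$. Short exact sequences of modules give long exact sequences of these groups.

The ordered square-free monomials in any basis of $E$ form a basis of $\Cl(q)$, even if $q$ is degenerate. Hence the matrix of $D$ depends polynomially on $q$. Moreover, $\Cl(q)$ is free as a left module over the Clifford algebra of any subspace of $E$.

\begin{lemma}\label{lem:restrict}
If a nonzero linear form $\beta$ annihilates $M$, then the vanishing of $\cH^i(M,q)$ depends only on the restriction of $q$ to $\ker\beta$.
\end{lemma}
\begin{proof}
Use $\beta$ as one of the coordinates. Then $D$ involves only vectors in $\ker\beta$. The complex is therefore a direct sum of two copies of the complex for $\Cl(q|_{\ker\beta})$.
\end{proof}

Let $q$ be real and positive definite. Give $\Cl(q)$ the Hermitian form for which the monomials in a real orthonormal basis are orthonormal. Then left multiplication by each real vector is self-adjoint. The next proposition is where the Hodge--Riemann relations enter.

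\begin{proposition}\label{prop:definite}
Let $M$ be a Lefschetz module of degree $n$ annihilated by a real positive definite $q$. Let $S$ be a finite-dimensional $\Cl(q)$-module with a positive definite Hermitian form for which real vectors are self-adjoint. Give $X=M\otimes S$ the product form $\langle\,,\rangle$. Then $D$ is exact in every degree other than $n/2$. If $n$ is even, the form induced on the cohomology in degree $n/2$ is definite.
\end{proposition}
\begin{proof}
The operator $D$ is self-adjoint. Fix an ample $L$. Since $q$ is nondegenerate, there is a real vector $\sigma$ with $\sigma e+e\sigma=L(e)$ for all $e\in E$. Then
\[
\sigma D+D\sigma=L\qquad\text{on }X.
\]

For $i\le n/2$, consider the nondegenerate Hermitian form $\phi_i(y,y')=\langle y,L^{n-2i}y'\rangle$ on $X^i$. In the Lefschetz decomposition of $X^i$, the summand coming from primitive classes of degree $i-a$ is definite of sign $(-1)^{i-a}$. So $\phi_i$ has exactly
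\[
r_i=\dim X^{i-1}-\dim X^{i-2}+\dim X^{i-3}-\cdots
\]
eigenvalues of sign $(-1)^{i-1}$. Every totally isotropic subspace has dimension at most $r_i$.

Let $i<n/2$. For $y,y'\in X^i\cap\ker D$ we have
\[
\phi_i(y,y')=\langle y,L^{n-2i-1}(\sigma D+D\sigma)y'\rangle=0.
\]
Thus $\dim(X^i\cap\ker D)\le r_i$. If $D$ is exact in all degrees below $i$, then $\dim DX^{i-1}=r_i$, so $D$ is exact in degree $i$ too. By induction $D$ is exact below $n/2$, and by duality it is exact above $n/2$.

Finally let $i=n/2$. The subspace $DX^{i-1}$ is totally isotropic of dimension $r_i$, and its orthogonal complement in $X^i$ is the kernel of $D$. Hence the quotient is definite of sign $(-1)^i$.
\end{proof}

\subsection{Jump loci}
For $\lambda\in\C^m$ put $q_\lambda=\sum_k\lambda_k\alpha_k\beta_k$. If $M$ is annihilated by all $\alpha_k\beta_k$, define
\[
J_i(M)=\{\lambda\in\C^m\mid\cH^i(M,q_\lambda)\ne0\}.
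\]
This set is Zariski closed by semicontinuity of rank. It is a cone, since rescaling $q$ amounts to rescaling the $e_k$. We assign infinite codimension to the empty set.

\begin{proposition}\label{prop:codim}
If $M$ is as in Theorem \ref{thm:module}, then $\codim J_i(M)\ge n-2i$ for all $i$.
\end{proposition}
\begin{proof}
We use induction on $\dim M$, and may assume $i<n/2$. Suppose that $Z$ is an irreducible component of $J_i(M)$ with $\codim Z<n-2i$. We claim that for every $k$, the set $Z$ is invariant under translations of the coordinate $\lambda_k$.

Write $\alpha=\alpha_k$. If $\alpha M=0$, then $J_i(M)$ is invariant by Lemma \ref{lem:restrict}, and hence so is each of its components.

Now suppose $\alpha M\ne0$. Put $K=\ker\alpha$ and $\overline M=M/K$. By Theorem \ref{thm:AHL}(1), each $M/\ker\alpha^j$ is a Lefschetz module of degree $n-j$. Applying Theorem \ref{thm:AHL}(2) to it gives a Lefschetz module $M_j$ of degree $n-j$. Multiplication by $\alpha^j$ is an isomorphism of degree $j$
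\[
M_j\longrightarrow(K\cap\alpha^jM)/(K\cap\alpha^{j+1}M).
\]
The long exact sequences therefore give
\[
J_i(M)\subset J_i(\overline M)\cup\bigcup_{j\ge0}J_{i-j}(M_j).
\]

The modules $\overline M$ and $M_j$ have smaller dimension than $M$ and satisfy the same relations. By induction,
\[
\codim J_{i-j}(M_j)\ge n-2i+j,\qquad\codim J_i(\overline M)\ge n-2i-1.
\]
The first bound forces $Z\subset J_i(\overline M)$. The second then shows that $Z$ is an irreducible component of $J_i(\overline M)$. Since $\beta_kM\subset K$, the form $\beta_k$ annihilates $\overline M$, and it is nonzero by \eqref{eq:definite}. Lemma \ref{lem:restrict} now proves the claim.

It follows that $Z=\C^m$. But $(1,\dots,1)\notin J_i(M)$, by \eqref{eq:definite} and Proposition \ref{prop:definite}. This is a contradiction.
\end{proof}

\subsection{Dividing by \texorpdfstring{$1+x$}{1+x}}
If $D$ is an operator of degree one and square zero on a graded space $Y$, then
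\begin{equation}\label{eq:divide}
\Hilb(Y)=(1+x)\Hilb(Y/\ker D)+\Hilb(\ker D/\im D).
\end{equation}
The following lemma lets us apply this identity repeatedly.

\begin{lemma}\label{lem:pencil}
Let $D,D'$ be anticommuting operators of degree one and square zero on a finite-dimensional graded complex vector space $Y$. Suppose that:
\begin{enumerate}[label=(\alph*)]
\item $D$ and all $D'+tD$, for $t\in\C$, are exact in degree $i$;
\item $D'y\in\im D$ whenever $y\in Y^i$ and $DD'y=0$.
\end{enumerate}
Then $D'$ is exact on $Y/\ker D$ in degree $i$.
\end{lemma}
\begin{proof}
By (a), the cohomology in question is
\[
W=\{y\in Y^i\mid DD'y=0\}/(DY^{i-1}+D'Y^{i-1}).
\]
Given $y$ with $DD'y=0$, use (b) to choose $y'$ with $D'y+Dy'=0$. Then $DD'y'=0$, and $y'$ is unique modulo $DY^{i-1}$. For $y=Dz$ we may take $y'=D'z$, and for $y=D'z$ we may take $y'=0$. So $y\mapsto y'$ is an endomorphism of $W$.

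If $W\ne0$, this endomorphism has an eigenvector, say $y'=ty+Dz+D'z'$. Then
\[
(D'+tD)(y-Dz')=D'y+Dy'=0.
\]
By (a), $y-Dz'$ lies in the image of $D'+tD$. Hence $y$ is zero in $W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
Choose generic real vectors $\lambda^1,\dots,\lambda^{n+1}$ close to $(1,\dots,1)$. The forms $q_a=q_{\lambda^a}$ are positive definite. By Proposition \ref{prop:codim}, if $n-2i\ge s$, then no nontrivial complex linear combination of $\lambda^1,\dots,\lambda^s$ lies in $J_i(M)$.

Let $S=\Cl(q_1\oplus\dots\oplus q_{n+1})$ and $X=M\otimes S$. The summands give anticommuting self-adjoint operators $D_1,\dots,D_{n+1}$ of square zero on $X$. For $t\ne0$, the operator $\sum t_aD_a$ comes from a subspace isometric to $(E,\sum t_a^2q_a)$. Since $S$ is free over the Clifford algebra of this subspace, we obtain:
\begin{equation}\label{eq:generic}
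\text{every nonzero combination of $D_1,\dots,D_s$ is exact in degree $i$ if $n-2i\ge s$.}
\end{equation}

Put $X_0=X$ and $X_s=X_{s-1}/\ker D_s=X/\ker(D_1\cdots D_s)$. The form $\langle y,D_1\cdots D_sy'\rangle$ is nondegenerate on $X_s$ and pairs the degrees $i$ and $n-s-i$. For this form, $D_{s+1}$ is self-adjoint up to sign. Let $\Gamma_s$ be the cohomology of $D_{s+1}$ on $X_s$ in degree $(n-s)/2$, with $\Gamma_s=0$ if $n-s$ is odd. Consider the statement
\[
(E_s)\qquad\text{$D_{s+1}$ is exact on $X_s$ in every degree other than $(n-s)/2$.}
\]
By duality it is enough to check $(E_s)$ in degrees $i$ with $n-2i\ge s+1$.

If $(E_0),\dots,(E_s)$ hold, then \eqref{eq:divide} gives
\[
\Hilb(X)\equiv\sum_{a\le s}\dim\Gamma_a\cdot x^{(n-a)/2}(1+x)^a\pmod{(1+x)^{s+1}}.
\]
Comparing with \eqref{eq:gamma}, we get
\begin{equation}\label{eq:Gamma}
\dim\Gamma_a=\gamma_{(n-a)/2}\cdot\dim S\qquad\text{for }a\le s\text{ with }a\equiv n\pmod 2.
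\end{equation}
Proposition \ref{prop:definite} gives $(E_0)$, and this proves (1).

\smallskip
\emph{Claim.} Let $1\le s\le n$, and assume $(E_0),\dots,(E_{s-1})$. If $s=1$ or $\Gamma_{s-1}=0$, then $(E_s)$ holds.

\smallskip
Fix $i$ with $n-2i\ge s+1$. We show, for $a=0,\dots,s$, that every nonzero combination $D'$ of $D_{a+1},\dots,D_{s+1}$ is exact on $X_a$ in degree $i$. The case $a=0$ is \eqref{eq:generic}, and the case $a=s$ proves the claim.

For $a\ge1$, apply Lemma \ref{lem:pencil} to $Y=X_{a-1}$ and $D=D_a$. Condition (a) follows from the case $a-1$. Condition (b) holds whenever $D_a$ is exact on $X_{a-1}$ in degree $i+1$. Since $2(i+1)\le n-s+1\le n-a+1$, this follows from $(E_{a-1})$, except when $a=s$ and $i+1$ is the middle degree of $X_{s-1}$.

In that case (b) still holds if $\Gamma_{s-1}=0$. It remains to treat $s=1$, where we may take $D'=D_2$. If $D_1D_2y=0$, then $D_2y$ defines a class in $\Gamma_0$, and
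\[
\langle D_2y,D_2y\rangle=\langle y,D_2^2y\rangle=0.
\]
The form on $\Gamma_0$ is definite by Proposition \ref{prop:definite}, so this class is zero. This proves (b), and the claim.

\smallskip
Let $j<n/2$ be maximal with $\gamma_j\ne0$. We prove $(E_s)$ for $s\le n-2j$ by induction. If $2\le s\le n-2j$, then $\Gamma_{s-1}=0$, either by parity or by \eqref{eq:Gamma} and the choice of $j$. So the claim applies at every step. Now \eqref{eq:Gamma} with $a=n-2j$ gives $\gamma_j\ge0$, which proves (2).

For (3), note that the quadrics $\alpha_k\beta_k$ have no common zero $c\ne0$ in $E$. Indeed, at a common zero $\sum_k\overline{\alpha_k(c)}\beta_k(c)=0$. The real part of this sum is $q(\operatorname{Re}c)+q(\operatorname{Im}c)$, where $q$ is the form \eqref{eq:definite}.

Let $y$ span $M^0$, and let $r=\dim A^1y$. The complexification of $Ay$ is a quotient of the coordinate ring of an $r$-dimensional subspace of $E$ by these quadrics. A general choice of $r$ combinations of them is a regular sequence on this ring. Hence $Ay$ vanishes in degrees above $r$. Since $L^ny\ne0$ for ample $L$, we get $n\le r\le\dim M^1$. Thus $\gamma_1=\dim M^1-n\ge0$.
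\end{proof}

\section{\texorpdfstring{$\gamma$}{Gamma}-vectors of Chow quotients}\label{sec:gamma}

Given real numbers $t_0<\dots<t_{m+1}$, put $\alpha_0=\alpha_{m+1}=0$ and
\begin{equation}\label{eq:beta}
\beta_k=\frac{\alpha_k-\alpha_{k-1}}{t_k-t_{k-1}}-\frac{\alpha_{k+1}-\alpha_k}{t_{k+1}-t_k}\qquad(1\le k\le m).
\end{equation}
Summation by parts gives
\[
\sum_{k=1}^m\alpha_k\beta_k=\sum_{k=0}^m\frac{(\alpha_{k+1}-\alpha_k)^2}{t_{k+1}-t_k},
\]
so these forms satisfy \eqref{eq:definite}.

\subsection{Monotone path polytopes}
We recall the Hodge theory of fans \cite{BBFK,BL03,Karu04,BL05}. Let $\Sigma$ be the normal fan of an $n$-dimensional polytope $R$, not necessarily rational. Its intersection cohomology $\IH(\Sigma)$ is a graded module over the ring of conewise polynomial functions, and global linear functions act as zero. Its Hilbert series is $h_{R^*}$. It has an invariant Poincar\'e pairing, and every strictly convex conewise linear function satisfies the hard Lefschetz theorem and the Hodge--Riemann relations.

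Now let $(P,\ell)$ be arbitrary, with $d\ge2$. Let $t_0<\dots<t_{m+1}$ be the values of $\ell$ at the vertices, and let $\Sigma$ be the normal fan of $\CH(P)$. Choose coordinates so that $\ell$ is the first one. For a linear functional $\mu$ in the other coordinates, put
\[
a_k(\mu)=\max\{\mu(p)\mid p\in P,\ \ell(p)=t_k\}.
\]
The functions $a_0$ and $a_{m+1}$ are linear, because the extreme slices are points.

\begin{proposition}\label{prop:relations}
If $\alpha_k$ acts by $a_k$, then $\IH(\Sigma)$ is a Lefschetz module of degree $d-1$. It is annihilated by all $\alpha_k\beta_k$, with $\beta_k$ as in \eqref{eq:beta}.
\end{proposition}
\begin{proof}
The upper boundary of $(\ell,\mu)(P)$ is the graph of a concave function. This function takes the value $a_k(\mu)$ at $t_k$ and is affine between consecutive $t_k$. Integrating, we see that the support function of $\CH(P)$ is a positive combination of $a_0,\dots,a_{m+1}$. So each $a_k$ is conewise linear on $\Sigma$, and every positive combination of $a_1,\dots,a_m$ is strictly convex. This proves the first claim.

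The form $\beta_k$ acts by the conewise linear function
\[
b_k=\frac{a_k-a_{k-1}}{t_k-t_{k-1}}-\frac{a_{k+1}-a_k}{t_{k+1}-t_k}\ \ge0.
\]
If $b_k(\mu)>0$, then $(\ell,\mu)(P)$ has a corner over $t_k$. Its preimage is a face on which $\ell$ is constant, hence a vertex $v(\mu)$ of $P$. This vertex is the unique maximizer of $\mu$ on its slice. Thus $a_k(\mu)=\mu(v(\mu))$, and $v(\mu)$ is locally constant on the open set $\{b_k>0\}$.

For a vertex $v$ with $\ell(v)=t_k$, let $b_v$ equal $b_k$ where $b_k>0$ and $v(\mu)=v$, and let it be zero elsewhere. The set $\{b_k>0\}$ meets each cone of $\Sigma$ in a convex set. So on each cone $b_v$ equals either $b_k$ or $0$, and $b_v$ is conewise linear. We have
\[
a_k(\mu)\,b_k(\mu)=\sum_{\ell(v)=t_k}\mu(v)\,b_v(\mu).
\]
Each $\mu\mapsto\mu(v)$ is a global linear function, so $a_kb_k$ acts as zero.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be any polytope of dimension $d\ge2$, and let $\ell$ be constant on no edge of $P$. Then the toric $h$-polynomial of $\CH(P)^*$ satisfies (1)--(3) of Theorem B. It is $\gamma$-positive if $d\le7$.
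\end{theorem}
\begin{proof}
Combine Proposition \ref{prop:relations} with Theorem \ref{thm:module}, noting that $\dim\IH^0(\Sigma)=1$. With $n=d-1$, this gives $\gamma_j\ge0$ for $j\le1$ and for $j\ge n/2-1$. These ranges cover all $j$ when $n\le6$.
\end{proof}

By Theorem \ref{thm:kernel}, the same conclusions hold for the Chow polynomials $\HH_{vw}$ of a stratified irreducible polytope, with $d$ replaced by $\rho_{vw}$.

\subsection{Bruhat intervals}
Let $[u,w]$ be a Bruhat interval of length $d\ge2$ in any Coxeter group. Its Chow polynomial is defined from the kernel of $R$-polynomials. Its $\gamma$-positivity would follow from the conjectured nonnegativity of the complete $\mathbf{cd}$-index \cite[Section 6]{FMV}.

We recall a construction of Gao, Gui, Zeng and Zhang \cite{GGZZ}. Let $V$ be the span of the simple roots in the support of $w$, and let $\ell\colon V\to\R$ take the value $1$ on each of them. Let $p_z\in V$ be the sum of the positive roots sent to negative roots by $z^{-1}$. Along an edge of the Bruhat graph, $p_z$ changes by a positive multiple of the root labeling the edge. So a directed path $\pi$ from $u$ to $w$ gives a polygonal curve $p_\pi(t)$ in $V$, which we parametrize by $t=\ell$.

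Consider the ring $\Sym(V)[x_z\mid u<z<w]$. To \emph{evaluate on $\pi$}, replace $x_z$ by the incoming minus the outgoing derivative of $p_\pi$ at $z$ if $z\in\pi$, and by $0$ otherwise. The Chow ring of $[u,w]$ is the quotient by $V$ and by the polynomials that vanish on every $\pi$. By \cite[Theorems 1.4 and 1.6]{GGZZ}, its Hilbert series is the Chow polynomial, and it satisfies Poincar\'e duality in degree $d-1$. It satisfies the hard Lefschetz theorem and the Hodge--Riemann relations for every class $\sum_z\varphi(\ell(p_z))\,x_z$, where $\varphi$ is strictly concave on the set of values $\ell(p_z)$ and vanishes at both ends.

\begin{corollary}\label{cor:bruhat}
The Chow polynomial of a Bruhat interval of length $d\ge2$ satisfies (1)--(3) of Theorem B. It is $\gamma$-positive if $d\le7$.
\end{corollary}
\begin{proof}
Let $t_0<\dots<t_{m+1}$ be the values $\ell(p_z)$ for $z\in[u,w]$. Put $\beta_k=\sum_{\ell(p_z)=t_k}x_z$, and define the $\alpha_k$ by solving \eqref{eq:beta}. The matrix of \eqref{eq:beta} is symmetric. Hence $\sum c_k\alpha_k=\sum_z\varphi(\ell(p_z))x_z$, where $\varphi$ is piecewise linear, vanishes at both ends, and has slope dropping by $c_k$ at $t_k$. So the Chow ring is a Lefschetz module.

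Let $p^0(t)$ be the segment from $p_u$ to $p_w$, parametrized by $\ell$. On a path $\pi$, the element $\alpha_k$ evaluates to $p_\pi(t_k)-p^0(t_k)$. Indeed, both sequences satisfy \eqref{eq:beta} and vanish at $k=0$ and $k=m+1$. If $\ell(p_z)=t_k$, it follows that $x_z\,(\alpha_k-p_z+p^0(t_k))$ vanishes on every path. Therefore $\alpha_k\beta_k=0$ in the Chow ring, and Theorem \ref{thm:module} applies.
\end{proof}

\begin{remark}\label{rem:gap}
The proof of Theorem \ref{thm:module} would give full $\gamma$-positivity if $(E_s)$ held for all $s$. The only missing step is condition (b) of Lemma \ref{lem:pencil} in the middle degree of $X_{s-1}$, when $s\ge2$ and $\Gamma_{s-1}\ne0$. For $s=1$ it came from the definite form on $\Gamma_0$, and we have no substitute for that form on the later spaces $\Gamma_{s-1}$. Whether $h_{\CH(P)^*}$ is $\gamma$-positive for all $(P,\ell)$ with $d\ge8$ remains open.
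\end{remark}

\end{document}
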